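# A short proof of Pansu's theorem on the first $L^p$-cohomology of homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pansu proved that the first $L^p$-cohomology of a noncompact Riemannian homogeneous space vanishes, unless its isometry group is a compact extension of a unimodular solvable group or the space is commensurable to a negatively curved one. The known proofs reduce to groups of triangular matrices and analyse their weights. We give a direct proof. A nonzero class yields an action by similarities on an affine Banach space, and a connectedness argument shows that the isometric part of a point stabilizer is compact. A cocompact negatively curved subgroup and the sharp critical exponent follow together.

## 1. Introduction

Throughout, $1\le p<\infty$ and $\|\cdot\|$ is the $L^p$ norm. Riemannian manifolds are connected, and negatively curved ones have dimension at least $2$. Lie groups are second countable but need not be connected, and $G^0$ is the identity component of $G$.

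For a Riemannian manifold $M$, the space $H^{1,p}(M)$ is the quotient of the closed $L^p$ one-forms by $\{du: u\in L^p,\ du\in L^p\}$. The *torsion* $T^{1,p}(M)$ is the closure of zero in it, and $R^{1,p}(M)=H^{1,p}(M)/T^{1,p}(M)$.

*Commensurability* of connected Lie groups is the equivalence relation generated by passing to a closed connected cocompact subgroup and dividing by a compact normal subgroup. Two homogeneous spaces are commensurable if the identity components of their isometry groups are.

**Theorem 1** (Pansu [P, Théorème 1]). *Let $M$ be a noncompact Riemannian homogeneous space. Exactly one of the following holds.*

1. *$\operatorname{Isom}(M)$ has a closed normal unimodular solvable subgroup with compact quotient. Then $T^{1,p}(M)\ne0$ for all $p\ge1$.*
2. *$M$ is commensurable to a homogeneous space of strictly negative sectional curvature. Then $T^{1,p}(M)=0$ for all $p\ge1$. Moreover, there is $\mathbf p(M)\ge1$ such that $H^{1,p}(M)=0$ for $p\le\mathbf p(M)$ and $R^{1,p}(M)\neq0$ for $p>\mathbf p(M)$.*
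3. *$M$ is of neither type. Then $H^{1,p}(M)=0$ for all $p\ge1$.*

Pansu states cases 1 and 3 for $p>1$. The value $p=1$ is treated in [CT].

### Previous proofs

Pansu uses quasi-isometry invariance to replace $M$ by a group of real triangular matrices. This reduction needs the Levi and Iwasawa decompositions, a construction removing infinite centres, and Cornulier's triangulation lemma [C, Lemma 2.4]. Pansu then studies boundary values in a Besov-type space and finishes with an analysis of weights. For the torsion he uses isoperimetric inequalities and Hoke's theorem [Ho].

The simplest previous proof I know is that of Cornulier and Tessera [CT], who also treat groups over local fields. They replace the Besov-type spaces by cocycles, using a comparison theorem from [T]. They keep quasi-isometry invariance, the triangular reduction and the analysis of weights, and they compute the critical exponent by a separate argument. Their vanishing criterion really needs the reduction, as they show by an example recalled at the end of §2.

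### What is new

Our contribution is a proof of Theorem 1 without the triangular reduction or the analysis of weights. Both are replaced by a direct proof of Theorem 2 below, which assumes no solvability, linearity or connectedness.

Give a Lie group $G$ a left Haar measure and put $\rho(x)F(g)=F(gx)$. As in [CT], a *Dirichlet function* is an $F\in L^p_{\rm loc}(G)$ such that $x\mapsto\rho(x)F-F$ is a continuous map $G\to L^p(G)$. It is *nontrivial* if $F\notin L^p(G)+\mathbb R$.

A *Heintze group* is a semidirect product $N\rtimes\exp(\mathbb R\xi)$, where $N\ne\{e\}$ is a simply connected nilpotent Lie group and all eigenvalues of $\operatorname{ad}\xi$ on its Lie algebra have positive real part.

**Theorem 2.** *Let $G$ be a Lie group and let $\xi\in\mathfrak g$ satisfy $\tau:=\operatorname{tr}\operatorname{ad}\xi>0$. Let $\mathfrak n\subset\mathfrak g$ be the sum of the generalized eigenspaces of $\operatorname{ad}\xi$ for the eigenvalues with positive real part, and let $\lambda$ be the least of these real parts. If $G$ has a nontrivial Dirichlet function, then $\mathfrak n\oplus\mathbb R\xi$ is the Lie algebra of a closed cocompact Heintze subgroup of $G$, and $p>\tau/\lambda$.*

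The proof has five short steps. Step 1 is the contraction argument of Strichartz [S] and Pansu, in the form given in [CT, §2]. Step 3 is a computation from [P, §4], arranged to include the critical exponent.

The new part is Step 2 and its use in Steps 4 and 5. Step 2 adapts the connectedness argument behind the van Dantzig–van der Waerden theorem on isometry groups [DW]. A related properness theorem for connected Lie groups is proved in [CTV], by reduction to solvable groups.

The rest of the paper is routine. One averaging lemma, proved in §3, takes the place of both quasi-isometry invariance and the comparison theorem. Together with Følner's criterion it also takes the place of Hoke's theorem.

### Results used without proof

No result on $L^p$-cohomology is quoted. We use textbook Lie theory, the Poincaré inequality on bounded domains, de Rham's theorem for currents, and Følner's criterion. To translate between curvature and algebra we use the following, as the earlier proofs do.

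**Heintze's theorem** [He]. *Every Heintze group has a left-invariant metric of strictly negative sectional curvature. Every homogeneous space of strictly negative sectional curvature is isometric to a Heintze group with a left-invariant metric.*

## 2. Proof of Theorem 2

Put $J(x)=|\det\operatorname{Ad}x|$. For $f\in L^p(G)$ we have $\|\rho(x)f\|=J(x)^{1/p}\|f\|$. For compact $Q\subset G$ we have
$$
\|\rho(x)f\|_{L^p(Q)}=J(x)^{1/p}\|f\|_{L^p(Qx)}=o\big(J(x)^{1/p}\big)\qquad(x\to\infty),\tag{1}
$$
since $Qx$ leaves every compact set.

Let $a_t=\exp(-t\xi)$ and $A=\{a_t:t\in\mathbb R\}$. Then $J(a_t)=e^{-t\tau}$, so $G=\ker J\rtimes A$. We fix a norm on $\mathfrak g$ and view its elements as left-invariant vector fields.

Let $F$ be a nontrivial Dirichlet function. We may assume that $F$ is smooth and that $XF\in L^p$ for all $X\in\mathfrak g$. Indeed, take $\psi\in C_c^\infty(G)$ of integral $1$ and replace $F$ by $\int\psi(x)\rho(x)F\,dx$. This changes $F$ by an element of $L^p$. The $X$-derivative of the new function is $\int\psi_X(x)(\rho(x)F-F)\,dx\in L^p$, because $\psi_X(x)=\frac{d}{ds}\big|_{0}\psi(\exp(-sX)x)$ has integral $0$.

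**Step 1. A fixed point.** The group $G$ acts by $\rho$ on the complete metric space $F+L^p(G)$, and $x$ multiplies distances by $J(x)^{1/p}$. So $a_1$ has a unique fixed point $w$. Since $A$ is abelian, all of $A$ fixes $w$, and $\rho(a_t)v\to w$ as $t\to+\infty$ for every $v\in F+L^p(G)$.

Let $S\supset A$ be the stabilizer of $w$. It is a closed subgroup, with Lie algebra $\mathfrak s$. The continuous map $b(x)=\rho(x)w-w$ from $G$ to $L^p(G)$ satisfies
$$
b(sxs')=\rho(s)b(x)\qquad(s,s'\in S).\tag{2}
$$
For every $x\in G$ we have $xa_tx^{-1}\in G^0$ and $\rho(xa_tx^{-1})w\to\rho(x)w$. Hence
$$
b(G^0)\text{ is dense in }b(G).\tag{3}
$$
As $F$ is nontrivial, $w$ is not constant, so $b\not\equiv0$. By (3), $G^0\not\subset S$. Thus $\dim G/S>0$.

**Step 2. The group $K=S\cap\ker J$ is compact.** By (2), $b$ descends to a continuous map on the manifold $G/S$. The function $\|b\|$ on $G/S$ is $K$-invariant and vanishes only at the base point $o$.

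Let $D$ be a closed coordinate ball centred at $o$, and let $\varepsilon=\min_{\partial D}\|b\|>0$. Choose a path $\gamma$ from $o$ to a point $y\neq o$ along which $\|b\|<\varepsilon$. For $k\in K$, the path $k\gamma$ also starts at $o$ and satisfies $\|b\|<\varepsilon$, so it never meets $\partial D$. Thus $Ky\subset D$.

Consequently the vectors $\rho(k)b(y)=b(ky)$, $k\in K$, lie in the compact set $b(D)\subset L^p(G)$. They all have norm $\|b(y)\|>0$. If $k_j\to\infty$ in $K$, a subsequence of $\rho(k_j)b(y)$ would therefore have a nonzero limit in $L^p$. But by (1) it tends to $0$ in $L^p_{\rm loc}$. So $K$ is compact.

**Step 3. If $X\in\mathfrak g$ and $|e^{t\operatorname{ad}\xi}X|=O(e^{t\tau/p})$ as $t\to+\infty$, then $X\in\mathfrak s$.** Write $e^{t\operatorname{ad}\xi}X=\sum_i c_i(t)X_i$ in a basis of $\mathfrak g$. Then
$$
X\big(\rho(a_t)F\big)=\sum_i c_i(t)\,\rho(a_t)(X_iF).
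$$
Here $c_i(t)=O(e^{t\tau/p})$, while $\rho(a_t)(X_iF)$ is $o(e^{-t\tau/p})$ in $L^p_{\rm loc}$ by (1). Since $\rho(a_t)F\to w$, we get $Xw=0$ as a distribution. So $w$ is invariant under the flow of $X$, that is, $X\in\mathfrak s$.

This applies to the generalized eigenspaces for the eigenvalues with real part $\le0$. Hence
$$
\mathfrak g=\mathfrak n+\mathfrak s.\tag{4}
$$

**Step 4. If $X\in\mathfrak n$ and $\exp X\in S$, then $X=0$.** Eigenvalues of $\operatorname{ad}\xi$ add under brackets. So $\mathfrak n$ is a nilpotent subalgebra, nonzero since $\tau>0$, and its elements are $\operatorname{ad}$-nilpotent on $\mathfrak g$. Thus $N=\exp\mathfrak n$ is a subgroup of $\ker J$, normalized by $A$.

Suppose that $x=\exp X\in S$. Then $x\in K$. The map $\operatorname{Ad}x$ is unipotent and lies in a compact group, so it is the identity. Therefore $x$ commutes with $A$, and
$$
x=a_txa_t^{-1}=\exp(e^{-t\operatorname{ad}\xi}X)\quad\text{for all }t.
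$$
Since $e^{-t\operatorname{ad}\xi}X\to0$ as $t\to+\infty$, we get $x=e$. Since $\exp$ is injective near $0$, we then get $X=0$.

*The bound on $p$ follows.* Take a complex eigenvector of $\operatorname{ad}\xi$ whose eigenvalue has real part $\lambda$, and let $X\neq0$ be its real or imaginary part. Then $X\in\mathfrak n$, so $X\notin\mathfrak s$, and $|e^{t\operatorname{ad}\xi}X|=O(e^{\lambda t})$. Step 3 forces $\lambda>\tau/p$.

**Step 5. $NA$ is a closed Heintze subgroup, and $G=NAK$.** Given $X\in\mathfrak n$ with $|X|>1$, choose $t>0$ with $|e^{-t\operatorname{ad}\xi}X|=1$. Necessarily $t\to\infty$ as $|X|\to\infty$. By (2),
$$
\|b(\exp X)\|\ \ge\ e^{t\tau/p}\min_{Y\in\mathfrak n,\ |Y|=1}\|b(\exp Y)\|,
$$
and the minimum is positive by Step 4. So $\|b(\exp X)\|\to\infty$ as $|X|\to\infty$. It follows that $b(N)$ is closed in $L^p(G)$ and that $\exp:\mathfrak n\to G$ is proper.

The map $\exp:\mathfrak n\to G$ is a homomorphism for the Campbell–Hausdorff product, and its kernel is trivial by Step 4. So $N$ is closed and simply connected, and $NA$ is a closed Heintze subgroup of $G=\ker J\rtimes A$.

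The set $NS=b^{-1}(b(N))$ is closed. It is also open, since multiplication $N\times S\to G$ is a submersion by (4). So it contains $G^0$, and $b(G^0)=b(N)$. As this set is closed, (3) gives $b(G)=b(N)$. Hence $G=NS=NAK$, and $NA$ is cocompact. ∎

**Example.** Let $\mathbb R^2$ act on $\mathbb C^2$ by $(r,\theta)\cdot(z_1,z_2)=e^r(e^{i\theta}z_1,e^{i\pi\theta}z_2)$. It is observed in [CT, §2.3] that the vanishing criterion of that paper does not apply to $\mathbb C^2\rtimes\mathbb R^2$. Theorem 2 applies at once with $\xi=\partial_r$. The subgroup $\mathbb C^2\rtimes\exp(\mathbb R\xi)$ is not cocompact, so every Dirichlet function is trivial.

## 3. Passing between groups and manifolds

For a function $F$ on $G$ and a compact set $Q\subset G$, put $|F|_Q=\sup_{x\in Q}\|\rho(x)F-F\|$. We track two properties.

* $(\mathrm{Coh}_p)$. For a Lie group: there is a nontrivial Dirichlet function. For a Riemannian manifold: there is $u\in L^p_{\rm loc}$ with $du\in L^p$ and $u\notin L^p+\mathbb R$.
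* $(\mathrm{Sob}_p)$. For a Lie group: there are $C$ and $Q$ with $\|F\|\le C|F|_Q$ for all $F\in L^p$. For a Riemannian manifold: there is $C$ with $\|u\|\le C\|du\|$ whenever $u,du\in L^p$.

The next lemma is a standard averaging argument; compare [T, §5].

**Lemma 3.** *Let a Lie group $G$ act properly and cocompactly by isometries on a Riemannian manifold $M$. Then each of the two properties holds for $G$ if and only if it holds for $M$.*

*Proof.* Take $\phi_0\ge0$ in $C_c^\infty(M)$, not identically zero on any orbit. Dividing it by $\int_G\phi_0(g^{-1}y)\,dg$ gives $\phi\in C_c^\infty(M)$ with $\int_G\phi(g^{-1}y)\,dg=1$ for all $y\in M$.

Let $B\supset\operatorname{supp}\phi$ be a relatively compact connected open set with smooth boundary. Such sets exhaust $M$. For $f\ge0$, Fubini's theorem gives
$$
\int_G\int_Bf(gy)\,dy\,dg=\int_Mf(z)\,m(z)\,dz\ \asymp\ \int_Mf,\tag{5}
$$
where $m(z)$ is the Haar measure of $\{g:g^{-1}z\in B\}$. Indeed, $m\ge1/\max\phi$. Also $m$ is $G$-invariant and, by properness, bounded on $B$, so it is bounded on $M$.

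For functions $u$ on $M$ and $F$ on $G$, write $r(g,y)=u(gy)-F(g)$, and let $\|r\|_B$ be its norm in $L^p(G\times B)$.

*From $M$ to $G$.* Given $u$ with $du\in L^p$, put $\psi=\phi/\int_M\phi$ and $F(g)=\int_Mu(gy)\psi(y)\,dy$. Apply the Poincaré inequality on $B$ to $u\circ g$, integrate over $g$, and use (5). This gives $\|r\|_B\le C_B\|du\|$ for every $B$. Moreover,
$$
F(gx)-F(g)=\int_Mr(g,y)\,\psi(x^{-1}y)\,dy.
$$
Given a compact $Q$, take $B\supset Q\cdot\operatorname{supp}\psi$. Hölder's inequality shows that $x\mapsto\rho(x)F-F$ is continuous from $Q$ to $L^p(G)$, with norm at most $C\|r\|_B$. Thus $F$ is a Dirichlet function, and for all $B$ and $Q$,
$$
\|r\|_B+|F|_Q\le C_{B,Q}\|du\|.\tag{6}
$$

*From $G$ to $M$.* Given a Dirichlet function $F$, put $u(y)=\int_GF(x)\phi(x^{-1}y)\,dx$. Then $u$ is smooth and
$$
r(g,y)=\int_G\big(F(gx)-F(g)\big)\phi(x^{-1}y)\,dx.
$$
For $y\in B$, only $x$ in a fixed compact set $Q$ contribute. This formula and its derivative in $y$ give
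$$
|r(g,y)|+|du|(gy)\le C\int_Q|F(gx)-F(g)|\,dx.
$$
By Minkowski's inequality and (5),
$$
\|r\|_B+\|du\|\le C|F|_Q.\tag{7}
$$

In both constructions $\|r\|_B<\infty$. For every $c\in\mathbb R$, (5) gives
$$
\|u-c\|\le C\big(\|F-c\|+\|r\|_B\big),\qquad \|F-c\|\le C\big(\|u-c\|+\|r\|_B\big).
$$
So $u\in L^p+\mathbb R$ if and only if $F\in L^p+\mathbb R$, which transfers $(\mathrm{Coh}_p)$ in both directions. Taking $c=0$ and using (6) transfers $(\mathrm{Sob}_p)$ from $G$ to $M$. Using (7) transfers it from $M$ to $G$. ∎

**Corollary 4.** *Both properties are commensurability invariants of connected Lie groups.*

*Proof.* Suppose that $G$ is closed and cocompact in $G'$, or that $G'$ is the quotient of $G$ by a compact normal subgroup. Then both groups act properly and cocompactly by isometries on $G'$ with a left-invariant metric. ∎

**Corollary 5.** *Let $H=N\rtimes\exp(\mathbb R\xi)$ be a Heintze group, with $\tau$ and $\lambda$ as in Theorem 2. Then $H$ has $(\mathrm{Sob}_p)$ for all $p$, and it has $(\mathrm{Coh}_p)$ if and only if $p>\tau/\lambda$.*

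*Proof.* For $F\in L^p(H)$ we have $\|\rho(a_1)F-F\|\ge(1-e^{-\tau/p})\|F\|$, which gives $(\mathrm{Sob}_p)$. By Theorem 2, $(\mathrm{Coh}_p)$ implies $p>\tau/\lambda$.

Conversely, let $p>\tau/\lambda$ and choose $\mu$ with $\tau/p<\mu<\lambda$. Give $H$ a left-invariant metric. In the coordinates $na_t$, its volume is $e^{t\tau}\,dn\,dt$. Put $u(na_t)=f(n)\chi(t)$, where $0\ne f\in C_c^\infty(N)$ and $\chi$ is smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then
$$
\xi u=-f\chi',\qquad Xu=\chi\cdot(e^{-t\operatorname{ad}\xi}X)f\quad(X\in\mathfrak n).
$$
So $du$ is supported in $\operatorname{supp}f\times[0,\infty)$ and is $O(e^{-\mu t})$. Hence $du\in L^p$. Since $f$ is not constant and $\int_1^\infty e^{t\tau}dt=\infty$, no $u-c$ lies in $L^p$. Now apply Lemma 3 to $H$ acting on itself. ∎

## 4. Proof of Theorem 1

Let $I=\operatorname{Isom}(M)$. It is a Lie group with finitely many components, it acts properly, and $I^0$ is transitive and noncompact.

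**Translation into the two properties.** First, every closed $L^p$ one-form $\omega$ on $M$ is exact. We follow the idea of [P, §2.1]. Let $\eta$ be a smooth closed compactly supported form of degree $\dim M-1$, twisted by the orientation bundle if necessary. Every $g\in I^0$ is isotopic to the identity, so $g^*\eta$ and $\eta$ are cohomologous with compact supports. Hence
$$
\Big|\int\omega\wedge\eta\Big|=\Big|\int\omega\wedge g^*\eta\Big|\le C_\eta\|\omega\|_{L^p(g^{-1}\operatorname{supp}\eta)}\longrightarrow0\qquad(g\to\infty).
$$
By de Rham's theorem, a current that annihilates all such $\eta$ is exact [dR, Ch. IV]. So $\omega=du$ for a distribution $u$, and $u\in L^p_{\rm loc}$ because $du\in L^p$. Therefore
$$
H^{1,p}(M)\ne0\iff M\text{ has }(\mathrm{Coh}_p).
$$

Second, $T^{1,p}(M)=0$ means that $d:W^{1,p}(M)\to L^p$ has closed range. This operator is injective because $M$ has infinite volume. By the open mapping theorem,
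$$
T^{1,p}(M)=0\iff M\text{ has }(\mathrm{Sob}_p).
$$

**Case 1.** Let $G\subset I$ be closed, cocompact, solvable and unimodular. Solvable groups satisfy Følner's criterion [BHV, Appendix G]: for every compact $Q\subset G$ and $\varepsilon>0$, there is a set $U$ of finite positive measure with $|xU\,\triangle\,U|\le\varepsilon|U|$ for all $x\in Q$.

Since $G$ is unimodular, inversion preserves Haar measure. So the indicator function $F$ of $U^{-1}$ satisfies $|F|_Q\le\varepsilon^{1/p}\|F\|$. Thus $(\mathrm{Sob}_p)$ fails for $G$, and by Lemma 3 it fails for $M$. Hence $T^{1,p}(M)\neq0$.

**Case 2.** Let $M$ be commensurable to a negatively curved homogeneous space $M'$. By Heintze's theorem, a Heintze group $H$ acts simply transitively by isometries on $M'$. By Lemma 3 and Corollary 4, each of the two properties holds for $M$ if and only if it holds for $H$.

Corollary 5 now shows that $T^{1,p}(M)=0$ for all $p$, and that $H^{1,p}(M)=R^{1,p}(M)$ is nonzero exactly when $p>\mathbf p(M):=\tau/\lambda\ge1$. In particular, cases 1 and 2 exclude each other.

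**Case 3.** Suppose that $M$ is not in case 1. We claim that $I^0$ has a closed cocompact subgroup $G$ whose Lie algebra contains some $\xi$ with $\operatorname{tr}(\operatorname{ad}\xi|_{\mathfrak g})>0$.

If $I^0$ is not unimodular, take $G=I^0$. Otherwise its solvable radical $R$, which is closed and normal in $I$, is unimodular too. As we are not in case 1, the semisimple group $I^0/R$ is noncompact. By Weyl's theorem its adjoint group is also noncompact, and so has an Iwasawa decomposition $\bar K\bar A\bar N$ with $\bar K$ compact and $\bar N\neq\{e\}$.

Let $G$ be the preimage of $\bar A\bar N$ in $I^0$. It is closed and cocompact. It may have infinitely many components, which Theorem 2 allows. Let $\xi\in\mathfrak g$ lift an element $\bar\xi$ of the open positive Weyl chamber. The trace of $\operatorname{ad}\xi$ vanishes on the Lie algebras of $I^0$ and of $I^0/R$, hence on that of $R$. So
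$$
\operatorname{tr}(\operatorname{ad}\xi|_{\mathfrak g})=\operatorname{tr}(\operatorname{ad}\bar\xi|_{\bar{\mathfrak n}})>0,
$$
which proves the claim.

Now suppose that $H^{1,p}(M)\neq0$ for some $p\ge1$. By Lemma 3, $G$ has $(\mathrm{Coh}_p)$. By Theorem 2, $G$, and hence $I^0$, contains a closed cocompact Heintze subgroup $H$.

Let $M'$ be $H$ with a left-invariant metric of strictly negative curvature. Then $H$ is a closed connected cocompact subgroup of both $I^0$ and $\operatorname{Isom}(M')^0$, so $M$ is in case 2. Thus, outside cases 1 and 2, $H^{1,p}(M)=0$ for all $p\ge1$. ∎
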